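\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}

\title{Uniform central limit theorems for multidimensional diffusions without chaining}
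\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rohde and Strauch showed that the empirical process of a symmetric ergodic diffusion, indexed by smoothed functions, converges weakly for every pregaussian class, provided that the bandwidth is at least of order $t^{-1/d}\log t$. Their argument combines the generic chaining characterization of Gaussian processes with Bernstein-type inequalities. We give a short proof which needs neither. Outside an event of small probability, the process is an average of four Gaussian vectors, each distributed as a multiple of the limit. It therefore inherits its equicontinuity from the limit. The exceptional event is controlled by Kac's moment formula. No envelope is required, and the same argument admits bandwidths of order $\exp(-\sqrt t)$ for $d=2$ and $(\log t/t)^{1/(d-2)}$ for $d\ge3$.
\end{abstract}

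\section{Introduction}

Consider a stationary ergodic diffusion $X$ on $E\subset\R^d$ with invariant law $\mu$ and generator $A$. For a single function $f=Ag$, the variable
\[
\G_t(f):=\frac1{\sqrt t}\int_0^t f(X_s)\,\d s
\]
is asymptotically normal (Bhattacharya, 1982). Convergence uniformly over a class $\FF$ can only hold if $\FF$ is pregaussian, that is, if the Gaussian limit has a tight version in $\ell^\infty(\FF)$. For scalar diffusions, van der Vaart and van Zanten (2005) proved that this condition is also sufficient, using local time and majorizing measures.

Local time is not available for $d\ge2$. Deo (2022) obtained Donsker theorems for Besov balls and periodic diffusions from entropy bounds. For general pregaussian classes, Rohde and Strauch (2010) introduced the process
\begin{equation}\label{eq:H}
\H_{t,h}(g):=\G_t\big(A(g*K_h)\big),\qquad K_h:=h^{-d}K(\cdot/h),
\end{equation}
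where $K$ is a kernel; see also Strauch (2013). Their main result, Theorem 4.3, states that pregaussianness implies weak convergence of $\H_{t,h_t}$ when $h_t\to0$ and $t^{-1/d}\log(\e t)=O(h_t)$. They deduce limit theorems for the kernel estimator of the invariant density from it.

Their proof bounds the quadratic variation of the Dynkin martingale of $g*K_h$ by the time spent in small balls, and we keep this reduction. They then show that the martingales have subgaussian increments. To pass from there to equicontinuity under pregaussianness alone, one needs both the generic chaining bound and its converse, the majorizing measure theorem (Talagrand, 2005). The occupation times are treated by the inequality of Lezaud (2001), a variance bound of Dalalyan and Rei\ss{} (2007), a truncation and Orlicz-type maximal inequalities.

The observation behind this note is that the bound on the quadratic variation holds on a whole linear space of functions. It is therefore an inequality between \emph{matrices}, which is much more than a bound on increments. A continuous martingale whose bracket is dominated by a fixed matrix is the midpoint of two Gaussian vectors. This device is due to Maurey and appears in Section 3 of Eldan and Lehec (2014). By the forward--backward decomposition of Lyons and Zheng (1988), $\H_{t,h}$ is in turn the midpoint of two martingales. Together these facts compare the modulus of continuity of $\H_{t,h}$ directly with that of its limit; see \eqref{eq:key}. For the occupation times we use Kac's moment formula (cf.\ Fitzsimmons and Pitman, 1999). All three tools are known, and we prove the forms we need. We are not aware of an earlier use of Maurey's device for Donsker theorems.

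Section 3 contains the theorem and its proof. Sections 4 and 5 are supplements, on smaller bandwidths and on the density estimator. No result of Rohde and Strauch (2010) is used.

\section{Preliminaries}

\subsection{Notation and definitions}

Throughout, $X$ is a Markov process with continuous paths in a Borel set $E\subset\R^d$ with non-empty interior $E^\circ$. It is stationary and ergodic under $\P=\P_\mu$, and filtrations are taken right-continuous. Its semigroup $(P_t)$ acts on $L^2(\d\mu)$, with inner product $\langle\cdot,\cdot\rangle_\mu$ and norm $\|\cdot\|_{\mu,2}$. The generator $A$ is a closed operator with domain $\D_A$.

We assume that $X$ is an It\^o--Feller diffusion. What we use of this is that the space $\CC^2_K$ of $\CC^2$-functions with compact support in $E^\circ$ lies in $\D_A$, and that
\begin{equation}\label{eq:A}
Au=\frac12\sum_{i,j}a_{ij}\,\partial_i\partial_ju+\sum_ib_i\,\partial_iu,\qquad u\in\CC_K^2,
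\end{equation}
with measurable, locally bounded coefficients and symmetric $a$. Put $\Gamma(u,v):=\nabla u^\top a\nabla v$ and $\Gamma(u):=\Gamma(u,u)$. For $u,v\in\CC^2_K$, Dynkin's formula provides continuous martingales
\[
M^u_t:=u(X_t)-u(X_0)-\int_0^tAu(X_s)\,\d s,\qquad
\langle M^u,M^v\rangle_t=\int_0^t\Gamma(u,v)(X_s)\,\d s
\]
(Revuz and Yor, 1999, Chapter VII). We also use the central limit theorem of Bhattacharya (1982, Theorem 2.1): for each $g\in\D_A$,
\begin{equation}\label{eq:clt}
\G_t(Ag)\ \to_{\mathcal D}\ \NN\big(0,-2\langle g,Ag\rangle_\mu\big)\qquad(t\to\infty).
\end{equation}

Fix a compact set $C\subset E^\circ$ and $h_0\in(0,1/4]$ such that $C':=\{x:\operatorname{dist}(x,C)\le2h_0\}\subset E^\circ$. Bandwidths always satisfy $0<h\le h_0$. The closed ball with center $x$ and radius $r$ is $B_x(r)$. The kernel $K$ is twice continuously differentiable, vanishes outside $B_0(1)$ and has integral one; it may take negative values. We write $g_h:=g*K_h$, and
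\[
\VV:=\{g\in\WW^{2,2}(\d\mu):\ g=0\text{ outside }C\},
\]
where $\WW^{2,2}(\d\mu)$ is the Sobolev space of functions with weak derivatives up to order two in $L^2(\d\mu)$. Constants implied by $\lesssim$ do not depend on $t$, $h$, $g$ or the spatial variables.

\subsection{Assumptions}

We keep the numbering of Rohde and Strauch (2010), who impose all five conditions.
\begin{itemize}
\item[(I)] \emph{Poincar\'e's inequality}, in its equivalent semigroup form. For some $\rho>0$, all $s>0$ and all $f\in L^2(\d\mu)$, we have $\|P_sf-\int f\d\mu\|_{\mu,2}\le\e^{-\rho s}\|f\|_{\mu,2}$.
\item[(II)] \emph{Transition density.} We have $p_s(x,y)\le C_0(s^{-d/2}+u^{3d/2})$ whenever $0<s\le u$ and $|x-y|^2\le u$.
\item[(III)] \emph{Ellipticity.} For some $\alpha>0$, we have $\xi^\top a(x)\xi\ge\alpha|\xi|^2$ for all $x\in E$, $\xi\in\R^d$.
\item[(IV)] \emph{Symmetry.} Each $P_s$ is self-adjoint on $L^2(\d\mu)$.
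\item[(V)] \emph{Invariant density.} The law $\mu$ has a Lebesgue density $\pi$ which is bounded above and away from zero on compact subsets of $E^\circ$.
\end{itemize}
Conditions (III) and (V) are in force from now on. A routine mollification (Lemma A in the Appendix) shows that $\VV\subset\D_A$ and that, for $g\in\VV$,
\begin{equation}\label{eq:Q}
Q(g):=-2\langle g,Ag\rangle_\mu=\int\Gamma(g)\,\d\mu\ \gtrsim\ \int_C|\nabla g|^2\,\d x .
\end{equation}
The last inequality comes from (III) and (V). In particular $A$ is injective on $\VV$, so processes may be indexed by $\GG\subset\VV$ or by $\FF=A\GG$ alike.

\subsection{Gaussian processes and weak convergence}

Let $(\H(g))_{g\in\VV}$ be the centered Gaussian process with covariance
\[
\E\,\H(g)\H(g')=-\langle g,Ag'\rangle_\mu-\langle g',Ag\rangle_\mu .
\]
Its intrinsic metric is $d_\G(g,g'):=Q(g-g')^{1/2}$. For $\GG\subset\VV$ and $z:\GG\to\R$, put
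\[
w_\delta(z):=\sup\{|z(g)-z(g')|:\ g,g'\in\GG,\ d_\G(g,g')\le\delta\}.
\]
The class $A\GG$ is \emph{pregaussian} if $(\H(g))_{g\in\GG}$ has a tight Borel version in $\ell^\infty(\GG)$, which we then use. In this case $(\GG,d_\G)$ is totally bounded and $w_\delta(\H)\to0$ almost surely as $\delta\searrow0$. Moreover, bounded processes $Z_t$ converge weakly to $\H$ in $\ell^\infty(\GG)$, written $Z_t\rightsquigarrow\H$, if their finite-dimensional distributions converge to those of $\H$ and
\begin{equation}\label{eq:equi}
\lim_{\delta\searrow0}\limsup_{t\to\infty}\P^*\big(w_\delta(Z_t)>\ep\big)=0\qquad\text{for all }\ep>0 .
\end{equation}
See van der Vaart and Wellner (1996), Theorems 1.5.4 and 1.5.7 and Example 1.5.10.

\section{The process indexed by smoothed functions}

\begin{theorem}\label{thm:main}
Assume (I) and (III)--(V). Let $\GG\subset\VV$, and let $h_t\to0$ satisfy
\begin{equation}\label{eq:band}
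\log(1/h_t)=O(th_t^d).
\end{equation}
If $A\GG$ is pregaussian, then $\H_{t,h_t}\rightsquigarrow\H$ in $\ell^\infty(\GG)$.
\end{theorem}

\begin{remark}
This contains Theorem 4.3 of Rohde and Strauch (2010). There, $\GG=A^{-1}\FF\subset\WW^{2,2}(\d\mu)$ has an integrable envelope supported in $C$, so that $\GG\subset\VV$. Their condition $h_t\gtrsim t^{-1/d}\log(\e t)$ gives $th_t^d\gtrsim\log(\e t)\gtrsim\log(1/h_t)$ for large $t$. Neither the integrability of the envelope nor (II) is needed here.
\end{remark}

The proof rests on two lemmas. The first is Maurey's argument, stated for tail probabilities. We write $\preceq$ for the positive semidefinite order.

\begin{lemma}\label{lem:gauss}
Let $M$ be a continuous martingale in $\R^m$ with $M_0=0$, and let $Z\sim\NN(0,\Sigma)$ for a deterministic matrix $\Sigma\succeq0$. For every norm on $\R^m$ and all $t,\ep>0$,
\[
\P\big(\|M_t\|>\ep,\ \langle M\rangle_t\preceq\Sigma\big)\le2\,\P(\|Z\|>\ep).
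\]
\end{lemma}

\begin{proof}
Let $\tau:=t\wedge\inf\{s:\langle M\rangle_s\not\preceq\Sigma\}$. The bracket is continuous and increasing for $\preceq$. Hence $\langle M\rangle_\tau\preceq\Sigma$, and $\tau=t$ on $\{\langle M\rangle_t\preceq\Sigma\}$. With an independent standard normal vector $\xi$, set
\[
Z_\pm:=M_\tau\pm(\Sigma-\langle M\rangle_\tau)^{1/2}\xi .
\]
Integrating over $\xi$ first, we get for $v\in\R^m$
\[
\E\,\e^{\mathrm iv^\top Z_\pm}=\e^{-v^\top\Sigma v/2}\ \E\exp\Big(\mathrm iv^\top M_\tau+\tfrac12v^\top\langle M\rangle_\tau v\Big)=\e^{-v^\top\Sigma v/2},
\]
because the exponential local martingale of $\mathrm iv^\top M$ is bounded up to time $\tau$. So both $Z_+$ and $Z_-$ have the law of $Z$. Finally, $M_\tau=(Z_++Z_-)/2$ gives $\|M_\tau\|\le\max(\|Z_+\|,\|Z_-\|)$.
\end{proof}

For a Borel set $B$, let $T_t(B):=\int_0^t\one_B(X_s)\,\d s$. Let $\|\one_BP_s\one_B\|$ be the norm of the operator $f\mapsto\one_BP_s(\one_Bf)$ on $L^2(\d\mu)$.

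\begin{lemma}\label{lem:kac}
Suppose that $\mu(B)\le p$ and $\|\one_BP_s\one_B\|\le p+\varphi(s)$ for all $s>0$, where $\varphi\ge0$ and $\int_0^\infty\varphi(s)\,\d s\le\kappa$. Then, for every integer $n\ge1$,
\[
\E\,T_t(B)^n\le(pt+n\kappa)^n .
\]
\end{lemma}

\begin{proof}
Let $\Delta:=\{s\in\R_+^n:s_1+\dots+s_n\le t\}$. Ordering the $n$ time variables and applying the Markov property yields Kac's formula,
\[
\E\,T_t(B)^n=n!\int_\Delta\big\langle\one_B,(\one_BP_{s_2}\one_B)\cdots(\one_BP_{s_n}\one_B)\one_B\big\rangle_\mu\,\d s
\le n!\int_\Delta\prod_{i=1}^n\big(p+\varphi(s_i)\big)\,\d s .
\]
Expand the product. A term with $k$ factors $p$ has integral at most $\kappa^{n-k}(pt)^k/k!$, since the corresponding $k$ variables range over a simplex of volume at most $t^k/k!$. As $n!/k!\le n^{n-k}$, the total is at most $\sum_k\binom nk(pt)^k(n\kappa)^{n-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
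\emph{Step I} (Finite-dimensional distributions). For $u\in\D_A$, stationarity gives
\[
\E\,\G_t(Au)^2=\frac2t\int_0^t\!\!\int_0^s\langle Au,P_rAu\rangle_\mu\,\d r\,\d s
=\frac2t\int_0^t\langle Au,P_su-u\rangle_\mu\,\d s\le4\|Au\|_{\mu,2}\|u\|_{\mu,2}.
\]
Take $u=g_{h_t}-g$ with $g\in\VV$. By Lemma A the right side tends to zero, so $\H_{t,h_t}(g)-\G_t(Ag)\to0$ in $L^2(\P)$. By \eqref{eq:clt}, $\H_{t,h_t}(g)\to_{\mathcal D}\NN(0,Q(g))$. Since $\VV$ is a linear space, the Cram\'er--Wold device gives joint convergence.

\medskip\noindent
\emph{Step II} (Occupation times). Cover $C$ by $N\lesssim h^{-d}$ balls $B_{x_k}(h)$ with $x_k\in C$. Put
\[
B_k:=B_{x_k}(2h)\subset C',\qquad L_{t,h}:=\frac1{th^d}\max_{k\le N}T_t(B_k).
\]
Writing $P_sf$ as $\int f\d\mu$ plus a remainder, we obtain $\|\one_BP_s\one_B\|\le\mu(B)+\e^{-\rho s}$ from (I). So Lemma \ref{lem:kac} applies to every $B_k$ with $p=\max_k\mu(B_k)\lesssim h^d$ and $\kappa=1/\rho$. For $n=\lceil\log(1/h)\rceil$ we have $N^{1/n}\lesssim1$, and therefore
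\begin{equation}\label{eq:L}
\E L_{t,h}\le\frac1{th^d}\Big(\sum_{k\le N}\E\,T_t(B_k)^n\Big)^{1/n}\lesssim1+\frac{\kappa\log(1/h)}{th^d}.
\end{equation}
By \eqref{eq:band}, $\limsup_{t\to\infty}\E L_{t,h_t}<\infty$.

\medskip\noindent
\emph{Step III} (Asymptotic equicontinuity). Let $g\in\VV$. The function $\nabla g_h=(\nabla g)*K_h$ is supported in $C'$, where $a$ is bounded. The Cauchy--Schwarz inequality thus gives $\Gamma(g_h)(x)\lesssim h^{-d}\int_{B_x(h)}|\nabla g|^2\,\d y$. For $y\in C$, the ball $B_y(h)$ lies in some $B_k$. By Fubini's theorem and \eqref{eq:Q}, there is a constant $c_1$ such that, along every path,
\begin{equation}\label{eq:bracket}
\frac1t\int_0^t\Gamma(g_h)(X_s)\,\d s\ \lesssim\ \int_C|\nabla g(y)|^2\,\frac{T_t(B_y(h))}{th^d}\,\d y,
\quad\text{hence}\quad
\int_0^t\Gamma(g_h)(X_s)\,\d s\le c_1tL_{t,h}\,Q(g).
\end{equation}

Fix $g^1,\dots,g^m\in\VV$ and $R>0$. Let $\Sigma$ be the covariance matrix of $(\H(g^i))_{i\le m}$, and let $M:=(M^{g^i_h})_{i\le m}$. Applied to all linear combinations of the $g^i$, inequality \eqref{eq:bracket} says that
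\[
\langle M\rangle_t\preceq c_1tR\,\Sigma\qquad\text{on }\{L_{t,h}\le R\}.
\]
Let $\widehat M_t$ be the vector $M_t$ computed from the reversed path $(X_{t-s})_{s\le t}$. Reversal changes the sign of $g^i_h(X_t)-g^i_h(X_0)$ and leaves time integrals unchanged. Hence
\[
\big(\H_{t,h}(g^i)\big)_{i\le m}=-\frac{M_t+\widehat M_t}{2\sqrt t}.
\]
By (IV), reversal preserves the law of the path. It also fixes $L_{t,h}$, so $(\widehat M_t,L_{t,h})$ has the law of $(M_t,L_{t,h})$. Markov's inequality and Lemma \ref{lem:gauss} now give
\begin{align*}
\P\Big(\max_i|\H_{t,h}(g^i)|>\ep\Big)
&\le\P(L_{t,h}>R)+2\,\P\big(\|M_t\|_\infty>\ep\sqrt t,\ L_{t,h}\le R\big)\\
&\le\frac{\E L_{t,h}}R+4\,\P\Big(\sqrt{c_1R}\,\max_i|\H(g^i)|>\ep\Big).
\end{align*}

It remains to pass to infinitely many functions. Since $\partial_i\partial_jg_h=(\partial_ig)*\partial_jK_h$, \eqref{eq:A} and \eqref{eq:Q} give $\sup|Ag_h|\le c(h)Q(g)^{1/2}$. Every path of $\H_{t,h}$ is therefore linear and $d_\G$-Lipschitz. As $\GG$ is totally bounded, $\H_{t,h}$ is bounded on $\GG$, and $w_\delta(\H_{t,h})$ is a supremum over a fixed countable set of differences $g-g'\in\VV$. Applying the last display to increasing finite subsets of this set, we obtain
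\begin{equation}\label{eq:key}
\P\big(w_\delta(\H_{t,h})>\ep\big)\le\frac{\E L_{t,h}}R+4\,\P\big(\sqrt{c_1R}\;w_\delta(\H)>\ep\big).
\end{equation}
Take $h=h_t$ and let $t\to\infty$, then $\delta\searrow0$, then $R\to\infty$. By Step II and pregaussianness, this proves \eqref{eq:equi}.
\end{proof}

\begin{remark}
By Step I, any tight weak limit of $\H_{t,h_t}$ is a version of $\H$. Pregaussianness is thus necessary as well.
\end{remark}

\section{Smaller bandwidths}

Assumption (I) and condition \eqref{eq:band} entered only in Step II. Under (II), Lemma \ref{lem:kac} holds with a much smaller $\kappa$. The splitting into short and long times below parallels the variance bound of Dalalyan and Rei\ss{} (2007).

\begin{theorem}\label{thm:small}
Assume (II)--(V). The conclusion of Theorem \ref{thm:main} holds for every $\GG\subset\VV$ with $A\GG$ pregaussian, provided that $h_t\to0$ and
\[
\log(1/h_t)=\begin{cases}O(t)&\text{if }d=1,\\ O(\sqrt t)&\text{if }d=2,\\ O(th_t^{d-2})&\text{if }d\ge3.\end{cases}
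\]
\end{theorem}

\begin{proof}
Let $B$ be one of the balls $B_k$; its diameter is at most one. For $s\le1$, assumption (II) with $u=1$ gives
\[
\sup_{x\in B}P_s(x,B)\le\varphi(s):=\min\big(1,ch^ds^{-d/2}\big),
\]
where we take the constant $c$ so large that also $\mu(B)\le ch^d$. By symmetry and Schur's test, $\|\one_BP_s\one_B\|\le\varphi(s)$ for $s\le1$. Moreover, $\|\one_BP_s\one_B\|=\|P_{s/2}\one_B\|^2$ in operator norm, which is non-increasing in $s$. It is therefore at most $ch^d$ for $s>1$, where we set $\varphi(s):=0$. Lemma \ref{lem:kac} applies with $p=ch^d$ and
\[
\kappa=h^2+ch^d\int_{h^2}^1s^{-d/2}\,\d s\ \lesssim\ \begin{cases}h&\text{if }d=1,\\ h^2\log(1/h)&\text{if }d=2,\\ h^2&\text{if }d\ge3.\end{cases}
\]
So \eqref{eq:L} again gives $\limsup_t\E L_{t,h_t}<\infty$. Steps I and III are unchanged.
\end{proof}

\section{Consequences for the smoothed empirical process}

Let $K$ be even, and let $\widehat\pi_{t,h}(x):=t^{-1}\int_0^tK_h(x-X_s)\,\d s$. The smoothed empirical process is
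\[
\S_{t,h}(f):=\sqrt t\int f\,\widehat\pi_{t,h}\,\d x=\G_t(f*K_h).
\]
As in Sections 5 and 6 of Rohde and Strauch (2010), it is compared with $\H_{t,h}$ by a deterministic estimate. Let $\omega$ be the modulus of continuity of $(a,b)$ on $C'$. For $\beta>0$, let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta$. The space $\CC^\beta$ consists of the functions with bounded derivatives up to order $\lfloor\beta\rfloor$, those of the highest order being H\"older continuous with exponent $\beta-\lfloor\beta\rfloor$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main} or Theorem \ref{thm:small}, suppose that one of the following holds.
\begin{itemize}
\item[(i)] The first and second weak derivatives of all $g\in\GG$ have a common $\mu$-integrable envelope $G$, and $\sqrt t\,\omega(h_t)\to0$.
\item[(ii)] The matrix $a$ is constant on $C'$. For some $\beta>1$, the drift $b$ is of class $\CC^\beta$ near $C'$, the set $\{\nabla g:g\in\GG\}$ is bounded in $\CC^{\beta-1}(\R^d)$, all moments of $K$ of degree $1,\dots,\lfloor\beta\rfloor$ vanish, and $\sqrt t\,h_t^\beta\to0$.
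\end{itemize}
Then $(\S_{t,h_t}(Ag))_{g\in\GG}\rightsquigarrow\H$ in $\ell^\infty(\GG)$.
\end{corollary}

\begin{proof}
We have $\S_{t,h}(Ag)-\H_{t,h}(g)=\G_t(r_{g,h})$, where, by Lemma A,
\[
r_{g,h}(x)=\int\Big[\tfrac12\operatorname{tr}\big((a(y)-a(x))\nabla^2g(y)\big)+(b(y)-b(x))^\top\nabla g(y)\Big]K_h(x-y)\,\d y .
\]
This function vanishes at distance greater than $h$ from $C$. Under (i), $|r_{g,h}|\lesssim\omega(h)\,(G\one_C)*|K_h|$, and the $\mu$-integral of the convolution is bounded in $h$ by (V).

Under (ii), the first term of the integrand vanishes. Expand $b$ and $\nabla g$ around $x$ to the orders $\lfloor\beta\rfloor$ and $\lfloor\beta\rfloor-1$. Up to an error $O(h^\beta)$, the second term becomes a polynomial in $y-x$ with bounded coefficients and no constant term. Its monomials of degree at most $\lfloor\beta\rfloor$ integrate to zero, and the others are $O(h^\beta)$. So $|r_{g,h}|\lesssim h^\beta$.

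In both cases, stationarity gives $\E^*\sup_{g\in\GG}|\G_t(r_{g,h_t})|\to0$.
\end{proof}

\begin{remark}
Part (i) contains Theorem 5.2 of Rohde and Strauch (2010), without their condition on the modulus of continuity of $\pi$. For $d=2$, Theorem \ref{thm:small} makes it applicable to coefficients of any positive H\"older regularity, for instance with $h_t=\exp(-\sqrt t)$.

Part (ii), with $h_t=t^{-1/d}\log(\e t)$ and $\beta>d/2$, corresponds to their Theorem 6.2. We impose the H\"older bound on $\R^d$ rather than on $C$ because the Taylor expansion crosses the boundary of $C$. For $d\ge3$, the choice $h_t=(\log t/t)^{1/(d-2)}$ lowers the requirement to $\beta>\max(1,d/2-1)$.
\end{remark}

\section{Discussion}

Inequality \eqref{eq:key} separates the two sources of difficulty. The class $\GG$ enters only through the modulus of continuity of the Gaussian limit, and the bandwidth only through the expected maximal occupation density $\E L_{t,h}$. The geometry of $\GG$ never has to be described, which is why no chaining is needed.

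Rohde and Strauch (2010) also state a separate result, Theorem 4.6, for analytic images of planar Brownian motion. Under an additional integrability condition it allows $\e^{-t}=O(h_t)$. We do not claim this range. It rests on their Proposition 4.5, which applies the thick point theorem of Dembo et al.\ (2001) with the normalization $r^2|\log r|$, whereas that theorem has $r^2|\log r|^2$. With the latter, their computation leads to $\log(1/h_t)=O(\sqrt t)$. This is the range of Theorem \ref{thm:small}, which needs no special structure of the diffusion.

\section*{Appendix}

\begin{lemmaA}
Assume (V), and let $g\in\VV$. Then $g_h\in\CC^2_K$, $g\in\D_A$, and \eqref{eq:A} holds for $g$ with weak derivatives. Moreover, $g_h\to g$ and $Ag_h\to Ag$ in $L^2(\d\mu)$ as $h\searrow0$, and $-2\langle g,Ag\rangle_\mu=\int\Gamma(g)\,\d\mu$.
\end{lemmaA}

\begin{proof}
By (V), $g$ belongs to the unweighted space $\WW^{2,2}(\R^d)$. The function $g_h$ is twice continuously differentiable and supported in $C'$. Convolution commutes with weak derivatives, so $g_h\to g$ in $\WW^{2,2}(\R^d)$ (Folland, 1999, Theorem 8.14). Since $a$, $b$ and $\pi$ are bounded on $C'$, we get $g_h\to g$ in $L^2(\d\mu)$, and $Ag_h$ converges in $L^2(\d\mu)$ to the right side of \eqref{eq:A} for $g$. As $A$ is closed, $g\in\D_A$ and this limit is $Ag$. Finally, invariance of $\mu$ gives
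\[
0=\int A(g_h^2)\,\d\mu=2\langle g_h,Ag_h\rangle_\mu+\int\Gamma(g_h)\,\d\mu,
\]
and we let $h\searrow0$.
\end{proof}

\section*{References}
\small
\begin{description}
\item[] Bhattacharya, R. N. (1982). On the functional central limit theorem and the law of the iterated logarithm for Markov processes. \emph{Z. Wahrsch. Verw. Gebiete}, 60:185--201.
\item[] Dalalyan, A. and Rei\ss, M. (2007). Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. \emph{Probab. Theory Relat. Fields}, 137:25--47.
\item[] Dembo, A., Peres, Y., Rosen, J. and Zeitouni, O. (2001). Thick points for planar Brownian motion and the Erd\H os--Taylor conjecture on random walk. \emph{Acta Math.}, 186:239--270.
\item[] Deo, N. (2022). Donsker theorems for occupation measures of multi-dimensional periodic diffusions. arXiv:2211.08051.
\item[] Eldan, R. and Lehec, J. (2014). Bounding the norm of a log-concave vector via thin-shell estimates. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, 107--122. Springer. arXiv:1306.3696.
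\item[] Fitzsimmons, P. J. and Pitman, J. (1999). Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process. \emph{Stochastic Process. Appl.}, 79:117--134.
\item[] Folland, G. B. (1999). \emph{Real Analysis}, 2nd edition. Wiley, New York.
\item[] Lezaud, P. (2001). Chernoff and Berry--Ess\'een inequalities for Markov processes. \emph{ESAIM Probab. Stat.}, 5:183--201.
\item[] Lyons, T. J. and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}, 157--158:249--271.
\item[] Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd edition. Springer, Berlin.
\item[] Rohde, A. and Strauch, C. (2010). Uniform central limit theorems for multidimensional diffusions. arXiv:1010.3604.
\item[] Strauch, C. (2013). \emph{Sharp adaptive drift estimation and Donsker-type theorems for multidimensional ergodic diffusions}. Dissertation, Universit\"at Hamburg.
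\item[] Talagrand, M. (2005). \emph{The Generic Chaining}. Springer, Berlin.
\item[] van der Vaart, A. W. and van Zanten, H. (2005). Donsker theorems for diffusions: necessary and sufficient conditions. \emph{Ann. Probab.}, 33:1422--1451.
\item[] van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.
\end{description}

\end{document}
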